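\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}
\newenvironment{letterthm}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Theorem #1.}]}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\GL}{\mathrm{GL}}
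\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Positive self-duality for general linear groups\\ over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex representations of the groups $\GL_n(\FF_q)$ assemble into a positive self-dual Hopf algebra, and Zelevinsky derived their classification from this fact. Crisp, Meir, and Onn defined a product and a coproduct on the representations of the groups $\GL_n(\fo/\fp^\ell)$, where $\fo$ is a compact discrete valuation ring. These satisfy Zelevinsky's axioms with the possible exception of the Hopf axiom, which was known on a subalgebra.

We prove the Hopf axiom in full, for every finite local ring and with no condition on the residue field. It comes from a Mackey formula for the unit group of an arbitrary finite ring. One step of the proof resembles Marberg's treatment of strongly self-dual Hopf monoids, in which the Hopf axiom becomes a statement about common refinements of decompositions.

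As a consequence, the irreducible representations of these groups are indexed by partition-valued functions on the cuspidal ones, and they multiply by the Littlewood--Richardson rule. We also give a criterion for cuspidality and prove a base change theorem for unramified extensions.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

A \emph{PSH algebra} is a graded connected Hopf algebra over $\ZZ$ with a homogeneous basis in which the product and the coproduct have the same structure constants, all of them nonnegative. Zelevinsky \cite{Zel} proved that such an algebra is a tensor product of copies of the ring of symmetric functions. His main example is the sum of the character groups of $\GL_n(\FF_q)$ over $n\geq 0$, with the operations of parabolic induction and restriction. There the Hopf axiom is the Mackey formula, and the structure theorem reduces the list of irreducible representations to the list of cuspidal ones.

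This paper concerns the same picture with $\FF_q$ replaced by a finite local ring such as $\ZZ/p^\ell$. The relevant functors make sense for any finite ring $A$. Let $G=A^\times$ and let $e\in A$ be an idempotent. Write $A_e$ for the centralizer of $e$ in $A$, and set
\[ L_e=A_e^\times,\qquad U_e=1+eA(1-e),\qquad V_e=1+(1-e)Ae.\]
For a subgroup $H\subset G$, let $\epsilon_H\in\CC[G]$ be the average of its elements. Given a $G$-module $Y$ and an $L_e$-module $X$, define
\begin{equation}\label{functors-eq}
r_eY=\epsilon_{U_e}\epsilon_{V_e}Y\qquad\text{and}\qquad i_eX=\CC[G]\epsilon_{U_e}\epsilon_{V_e}\otimes_{\CC[L_e]}X.
\end{equation}
All modules for groups are complex and finite-dimensional. The functors \eqref{functors-eq} are due to Crisp, Meir, and Onn \cite{CMO1}, who built on work of Dat \cite{Dat}.

\begin{example}
If $A=M_n(\FF_q)$ then $i_e$ and $r_e$ are the usual parabolic induction and restriction; see Theorem \ref{semisimple-thm}.
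\end{example}

\begin{example}
Let $A=M_2(\ZZ/p^\ell)$ and let $e$ have rank one. The subgroup $L_eU_e$ has $\ell+1$ double cosets in $G$, so the module induced from its trivial character has an endomorphism algebra of dimension $\ell+1$. The Hopf axiom would require dimension $2$. Ordinary parabolic induction is therefore too large when $\ell>1$, and the second idempotent in \eqref{functors-eq} serves to cut it down.
\end{example}

For a finite local ring $R$, let $\cR(R)$ be the direct sum over $n\geq 0$ of the groups of virtual characters of $\GL_n(R)$. The functors \eqref{functors-eq} for the rings $M_n(R)$ give it a product $\nabla$ and a coproduct $\Delta$. Crisp, Meir, and Onn study this structure in \cite{CMO3} for $R=\fo/\fp^\ell$, where $\fo$ is a compact discrete valuation ring with maximal ideal $\fp$. The two operations are positive, adjoint, and (co)associative. One axiom is left undecided.

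\begin{problem}
Does $\cR(R)$ satisfy the Hopf axiom, so that it is a PSH algebra?
\end{problem}

The best earlier results that we know of are the following. In \cite{CMO3} it is shown that $\cR(\fo/\fp^\ell)$ contains a large PSH algebra extending Zelevinsky's. In \cite{CMO2} the expected intertwining properties are proved for the principal series over finite commutative rings. The paper \cite{CMO1} contains a factorization theorem for Iwahori subgroups, and a Mackey formula for the Siegel Levi subgroup of $\mathrm{Sp}_4$ over rings of length two. A direct attack on the general case runs into the double cosets of parabolic subgroups, which over a ring are no longer governed by the Weyl group.

One step of our approach resembles Marberg's work on Hopf monoids in species \cite{Mar}. He considers a product which is a map of sets on some basis, together with the coproduct adjoint to it. For such a pair the Hopf axiom turns into a combinatorial condition, whose main part is this: a basis element which splits along two decompositions also splits along their common refinement \cite[Theorem 3.3.6]{Mar}.

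The product of $\cR(R)$ is not a map of sets on irreducible characters. It is one on the linear characters of congruence subgroups, where it is the block sum. The refinement condition holds there for a simple reason: the idempotents along which a linear character splits are the idempotents of a subring. This lets us remove the radical of $A$ one layer at a time, at the cost of replacing $A$ by subrings. It is thus essential to work with all finite rings at once.

\subsection{Outline}

Section \ref{prelim-sect} fixes notation and lists the results we quote. Section \ref{mackey-sect} proves the following formula.

\begin{letterthm}{A}(See Theorem \ref{main-thm}.)
Let $e$ and $f$ be idempotents in a finite ring $A$, and let $X$ be an $L_e$-module. Then
\[ r_f\, i_eX\ \cong\ \bigoplus_{e'} i_{e'}\, r_f({}^gX),\]
where $e'=geg^{-1}$ runs over the conjugates of $e$ which commute with $f$, taken up to conjugacy by $L_f$. On the right, $r_f$ is formed in the ring $A_{e'}$ and $i_{e'}$ is formed in the ring $A_f$.
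\end{letterthm}

Section \ref{structure-sect} draws the consequences. The first of these answers the problem above.

\begin{letterthm}{B}(See Theorem \ref{psh-thm}.)
For every finite local ring $R$, the algebra $\cR(R)$ is a PSH algebra. The same holds for the automorphism groups of the objects in any additive category which has finite sets of morphisms and in which idempotents split.
\end{letterthm}

The second statement covers, for instance, the automorphism groups of finite abelian $p$-groups and of quiver representations over finite fields. Call an irreducible $A^\times$-module $Y$ \emph{cuspidal} if $A\neq 0$ and $r_eY=0$ for all idempotents $e\neq 0,1$. Write $d(\rho)=d$ if $\rho$ is a cuspidal module of $\GL_d(R)$.

\begin{letterthm}{C}(See Corollary \ref{class-cor}.)
The irreducible modules of $\GL_n(R)$ are indexed by the maps $\lambda$ from cuspidal modules to partitions with $\sum_\rho d(\rho)|\lambda(\rho)|=n$. The structure constants of $\cR(R)$ are products of Littlewood--Richardson coefficients.
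\end{letterthm}

We do not list the cuspidal modules, but the proof shows what they look like. Here $J(B)$ denotes the Jacobson radical.

\begin{letterthm}{D}(See Theorem \ref{cusp-thm}.)
If $A$ has prime power order, then each irreducible $A^\times$-module $Y$ is induced from a module $\eta\otimes\sigma$ for the units of a subring $B$. Here $\eta$ is a Heisenberg module and $\sigma$ is an irreducible module for $(B/J(B))^\times$. These can be chosen so that $Y$ is cuspidal exactly when $B/J(B)$ is simple and $\sigma$ is cuspidal.
\end{letterthm}

Finally, let $R=\fo/\fp^\ell$ with $\ell\geq 2$. Each monic irreducible polynomial $\phi\in(\fo/\fp)[t]$ determines a subalgebra $\cR_\phi(R)$, defined in Section \ref{base-sect}. Several base change results for such algebras appear in \cite{CMO3}. The next theorem has no restriction on $\fo$, $\ell$, or $\phi$, although the isomorphism it provides is not canonical.

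\begin{letterthm}{E}(See Theorem \ref{base-thm}.)
Let $R'$ be the unramified extension of $R$ of degree $d=\deg\phi$. There is an isomorphism of PSH algebras $\cR_t(R')\cong\cR_\phi(R)$ which multiplies degrees by $d$.
\end{letterthm}

\section{Preliminaries}\label{prelim-sect}

Rings are finite and unital, and subrings contain the unit. For a ring $A$ we write $G=A^\times$ and $J=J(A)$, and a bar denotes images in $\bar A=A/J$. If $B\subset A$ is a subring then $B^\times=B\cap G$. General references for this section are \cite{Lam} for rings and \cite{Isaacs} for characters.

\subsection{Frames}

A \emph{frame} of $A$ is a sequence $F=(e_1,\dots,e_k)$ of orthogonal idempotents with sum $1$; some of them may be zero. We set
\[ A_F=\bigoplus_i e_iAe_i,\qquad L_F=A_F^\times,\qquad U_F=1+\bigoplus_{i<j}e_iAe_j,\qquad V_F=1+\bigoplus_{i>j}e_iAe_j.\]
The group $L_F$ normalizes $U_F$ and $V_F$.

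For $k\in\{0,1,2\}$, let $\cE_k(A)$ be the set of $k$-tuples of commuting idempotents. We identify the empty tuple with the frame $(1)$, an idempotent $e$ with $(e,1-e)$, and a pair $(e,f)$ with
\[ \bigl(\,ef,\ e(1-f),\ (1-e)f,\ (1-e)(1-f)\,\bigr).\]
Thus $L_{(e,f)}=L_e\cap L_f$ and $U_{(e,f)}=U_e\,(U_f\cap L_e)$.

The first of the next two facts is block Gaussian elimination. The second is the lifting of idempotents modulo a nilpotent ideal.

\begin{fact}\label{gauss-fact}
Let $I\subset J$ be an ideal and $N=1+I$. Multiplication is a bijection
\[(N\cap U_F)\times(N\cap L_F)\times(N\cap V_F)\to N.\]
The groups $N\cap U_F$ and $N\cap V_F$ are generated by the subgroups $1+e_iIe_j$ with $i<j$ and with $i>j$, respectively.
\end{fact}

\begin{fact}\label{lift-fact}
Reduction modulo $J$ gives a bijection from conjugacy classes of frames of $A$ to conjugacy classes of frames of $\bar A$. It maps $L_F$, $U_F$, $V_F$ onto $L_{\bar F}$, $U_{\bar F}$, $V_{\bar F}$.
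\end{fact}

\subsection{Induction and restriction}

Define $r_F$ and $i_F$ for any frame by the formulas \eqref{functors-eq}. The following properties are from \cite{CMO1}; we recall the short proofs.

\begin{fact}\label{functor-fact}
The functor $i_F$ is left adjoint to $r_F$. If $F'$ is obtained from $F$ by replacing each member with a sequence of orthogonal idempotents summing to it, then $r_{F'}$ is $r_F$ followed by the functor $r_{F'}$ of the ring $A_F$.
\end{fact}

\begin{proof}
Let $a=\epsilon_{U_F}\epsilon_{V_F}$, which commutes with $L_F$. As $\CC[G]$ is semisimple, $a=aba$ for some $b$. So evaluation at $a$ is an isomorphism $\Hom_G(\CC[G]a,Y)\cong aY$, and this gives the adjunction.

Put $U=U_{F'}\cap L_F$ and $V=V_{F'}\cap L_F$. Since $\epsilon_V$ commutes with $\epsilon_{U_F}$, we have $\epsilon_U\epsilon_V\epsilon_{U_F}\epsilon_{V_F}=\epsilon_{U_{F'}}\epsilon_{V_{F'}}$. This is the second claim.
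\end{proof}

\subsection{Quoted results}

\begin{theorem}[Zelevinsky \cite{Zel}; see also {\cite[Chapter 3]{GR}}]\label{zel-thm}
A PSH algebra of finite rank in each degree is isomorphic to a tensor product of copies of the ring of symmetric functions, one for each primitive basis element $\rho$. The isomorphism sends $\rho$ to the Schur function $s_{(1)}$ in its factor, and sends the basis onto the set of tensor products of Schur functions.
\end{theorem}

\begin{theorem}[\cite{HL} and {\cite[Theorem 5.1]{DM}}]\label{semisimple-thm}
If $A$ is semisimple, then $r_eY$ is the space of $U_e$-fixed vectors in $Y$, and Theorem A holds for $A$.
\end{theorem}

Indeed, $A$ is then a product of matrix algebras over finite fields. Howlett and Lehrer prove that $\epsilon_{U_e}$ maps the $V_e$-fixed vectors isomorphically onto the $U_e$-fixed vectors. So $i_e$ and $r_e$ are the Harish-Chandra functors, and Theorem A is their classical Mackey formula.

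\begin{fact}\label{char-fact}
Let $K$ be a normal subgroup of a finite group $G$, and let $\eta$ be an irreducible $K$-module.
\begin{enumerate}
\item[(a)] (Clifford.) Taking the $\eta$-isotypic part is a bijection from the irreducible $G$-modules containing $\eta$ to the irreducible modules containing $\eta$ for the stabilizer of $\eta$. Its inverse is induction \cite[Theorem 6.11]{Isaacs}.
\item[(b)] (Gallagher.) If $\eta$ has been extended to $G$, then $\sigma\mapsto\eta\otimes\sigma$ is a bijection from the irreducible $G/K$-modules to the irreducible $G$-modules containing $\eta$ \cite[Corollary 6.17]{Isaacs}.
\item[(c)] Suppose $K$ is a $p$-group and $\eta$ is $G$-invariant. If $\eta$ extends to the preimage of a Sylow $p$-subgroup of $G/K$, then it extends to $G$ \cite[Corollaries 8.16 and 11.31]{Isaacs}.
\item[(d)] (Glauberman.) Suppose $K$ is a $p$-group and $z\in G$ has order prime to $p$. If $K\langle z\rangle$ acts on a set and $K$ is transitive on it, then the fixed points of $z$ form exactly one orbit under the centralizer of $z$ in $K$ \cite[Lemma 13.8 and Corollary 13.9]{Isaacs}.
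\end{enumerate}
\end{fact}

\section{The Mackey formula}\label{mackey-sect}

This section proves Theorem A. We first state it in a form suited to induction, and then give two reductions. Reducing a representation to one of Heisenberg type by means of subrings is a known technique for the groups $1+J$; see Halasi \cite{Hal} and Boyarchenko \cite{Boy}. Our task is to carry it out for the whole unit group, compatibly with all idempotents.

\subsection{Compatible triples}

\begin{definition}
A \emph{triple} $\tau=(A,I,\zeta)$ consists of a ring $A$ whose order is a power of a prime $p$, an ideal $I\subset J$, and a linear character $\zeta$ of $1+I$ such that
\begin{equation}\label{trace-eq}
\zeta(1+ax)=\zeta(1+xa)\qquad\text{for all }a\in A\text{ and }x\in I.
\end{equation}
\end{definition}

Given a triple, we write $N=1+I$ and $K=1+J$. Condition \eqref{trace-eq} makes $\zeta$ invariant under $G$. Hence $\ker\zeta$ is normal in $G$, and $N$ is central modulo $\ker\zeta$. A module for a subgroup $H\subset G$ \emph{lies over} $\zeta$ if $H\cap N$ acts on it by $\zeta$.

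Let $\cK_k(\tau)$ be the group of functions $X$ which assign to each $\ee\in\cE_k(A)$ a virtual character $X_\ee$ of $L_\ee$ lying over $\zeta$, in such a way that $X_{g\ee g^{-1}}={}^gX_\ee$ for $g\in G$. This group has a basis indexed by the $G$-orbits of pairs $(\ee,Z)$, where $Z$ is an irreducible $L_\ee$-module lying over $\zeta$. We declare this basis orthonormal and write $*$ for adjoints. Define $\Delta:\cK_0(\tau)\to\cK_1(\tau)$ and $\Delta',\Delta'':\cK_1(\tau)\to\cK_2(\tau)$ by
\[ (\Delta Y)_e=r_eY,\qquad (\Delta'X)_{(e,f)}=r_fX_e,\qquad (\Delta''X)_{(e,f)}=r_eX_f.\]
In the last two formulas the functors are formed in the rings $A_e$ and $A_f$.

\begin{definition}
The triple $\tau$ is \emph{compatible} if $\Delta\Delta^*=(\Delta'')^*\Delta'$.
\end{definition}

\begin{fact}\label{restate-fact}
Theorem A holds for $A$ if and only if $(A,0,1)$ is compatible.
\end{fact}

\begin{proof}
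Let $X,X'\in\cK_1$ be supported on the conjugacy classes of $e$ and $f$. By Fact \ref{functor-fact},
\[\langle\Delta^*X,\Delta^*X'\rangle=\langle i_eX_e,i_fX'_f\rangle=\langle r_fi_eX_e,X'_f\rangle.\]
The orbits in $\cE_2(A)$ which contribute to $\langle\Delta'X,\Delta''X'\rangle$ are represented by the pairs $(e',f)$, with $e'$ as in Theorem A. The contribution of $(e',f)$ is $\langle r_fX_{e'},r_{e'}X'_f\rangle=\langle i_{e'}r_fX_{e'},X'_f\rangle$.
\end{proof}

Write $\tau\simeq\bigoplus_j\tau_j$ if there are isomorphisms $\cK_k(\tau)\cong\bigoplus_j\cK_k(\tau_j)$ for $k=0,1,2$ which match the bases and commute with $\Delta$, $\Delta'$, and $\Delta''$. These isomorphisms also commute with the adjoints. So in this case $\tau$ is compatible whenever all of the $\tau_j$ are.

\subsection{Splitting linear characters}

In this subsection $I\subset J$ is any ideal and $\chi$ is any linear character of $1+I$. Define
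\[ B_\chi=\{a\in A:\chi(1+ax)=\chi(1+xa)\text{ for all }x\in I\}.\]

\begin{lemma}\label{ring-lem}
The set $B_\chi$ is a subring of $A$ containing $I$. Its unit group is the stabilizer of $\chi$ in $G$.
\end{lemma}

\begin{proof}
Put $c(a,x)=\chi(1+ax)/\chi(1+xa)$ for $a\in A$ and $x\in I$. We use two identities, familiar from the Dennis--Stein symbols of algebraic $K$-theory:
\begin{equation}\label{symbol-eq}
c(ab,x)=c(a,bx)\,c(b,xa)\qquad\text{and}\qquad c(a,x)\,c(b,x)=c(a+b+axb,x).
\end{equation}
The first is immediate. The second holds because
\[(1+ax)(1+bx)=1+(a+b+axb)x\quad\text{and}\quad(1+xa)(1+xb)=1+x(a+b+axb).\]

The first identity shows that $B_\chi$ is closed under multiplication, and clearly $1\in B_\chi$. For $g\in G$ we have $c(g,xg^{-1})=\chi(1+gxg^{-1})/\chi(1+x)$. So $g\in B_\chi$ exactly when $g$ fixes $\chi$. In particular $1+I\subset B_\chi$.

If $y\in I$ then $c(y,x)=c(1,x)c(y,x)=c(1+y+xy,x)=1$, so $I\subset B_\chi$. Hence
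\[c(a,x)=c(a,x)c(y,x)=c(a+(1+ax)y,x)\qquad\text{for all }y\in I.\]
As $(1+ax)I=I$, the value $c(a,x)$ depends only on $a$ modulo $I$. Since $axb\in I$, the second identity now says that $c(a,x)$ is additive in $a$. Thus $B_\chi$ is an additive subgroup.
\end{proof}

Say that $\chi$ \emph{splits along} a frame $F$ if it is trivial on the intersections of $1+I$ with $U_F$ and $V_F$.

\begin{lemma}\label{split-lem}
The character $\chi$ splits along $F=(e_1,\dots,e_k)$ if and only if every $e_i$ belongs to $B_\chi$.
\end{lemma}

\begin{proof}
If $e_i\in B_\chi$ and $x\in e_iIe_j$ with $j\neq i$, then $\chi(1+x)=\chi(1+e_ix)=\chi(1+xe_i)=1$. One direction therefore follows from Fact \ref{gauss-fact}.

Conversely, suppose $\chi$ splits along $F$, and put $e=e_i$ and $e'=1-e$. The group $1+eIe'$ is the product of the groups $1+e_iIe_j$ with $j\neq i$, so $\chi$ is trivial on it. The same goes for $1+e'Ie$. For $x\in I$ we have
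\[1+ex=(1+exe')(1+exe)\qquad\text{and}\qquad 1+xe=(1+exe)(1+e'xe),\]
so $\chi(1+ex)=\chi(1+exe)=\chi(1+xe)$.
\end{proof}

\begin{remark}
By these lemmas, $\chi$ splits along a commuting pair $(e,f)$ exactly when it splits along $e$ and along $f$. This is the refinement condition of \cite[Theorem 3.3.6]{Mar} in our setting. Note also that the character $\zeta$ of a triple splits along every frame.
\end{remark}

\subsection{Reduction along an abelian ideal}

Fix a triple $\tau=(A,I,\zeta)$. Call an ideal $I'$ with $I\subset I'\subset J$ \emph{abelian} if the group $(1+I')/\ker\zeta$ is abelian. For the rest of this subsection $I'$ is such an ideal, $N'=1+I'$, and $\Xi$ is the set of linear characters of $N'$ extending $\zeta$. For each $\chi\in\Xi$, Lemma \ref{ring-lem} shows that $(B_\chi,I',\chi)$ is a triple. Let $\Xi_F\subset\Xi$ be the set of characters which split along $F$.

The next lemma is the sense in which the product is a map of sets on linear characters.

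\begin{lemma}\label{linear-lem}
Restriction is an $L_F$-equivariant bijection from $\Xi_F$ to the set of irreducible characters of $N'\cap L_F$ lying over $\zeta$. Hence the stabilizer in $L_F$ of the restriction of $\chi\in\Xi_F$ is $L_F\cap B_\chi$.
\end{lemma}

\begin{proof}
We claim that the abelian group $N'/\ker\zeta$ is the direct product of the images of $N'\cap U_F$, $N'\cap L_F$, and $N'\cap V_F$. These images generate it by Fact \ref{gauss-fact}. Suppose a product $ulv$ of elements of the three groups lies in $\ker\zeta$. Fact \ref{gauss-fact} for $N$ and $N'$ gives $u,l,v\in N$. Since $\zeta(u)=\zeta(v)=1$, all three lie in $\ker\zeta$. This proves the claim.

So an irreducible character of $N'\cap L_F$ lying over $\zeta$ is linear, and it has a unique extension to $N'$ which splits along $F$ and is trivial on $\ker\zeta$. This extension agrees with $\zeta$ on $N$, again by Fact \ref{gauss-fact}.
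\end{proof}

\begin{proposition}\label{abelian-prop}
We have $\tau\simeq\bigoplus_\chi(B_\chi,I',\chi)$, where $\chi$ runs over representatives of the $G$-orbits in $\Xi$.
\end{proposition}

The second half of the proof is a case of the compatibility of the functors \eqref{functors-eq} with Clifford theory, established in \cite{CMO1}.

\begin{proof}
Let $X\in\cK_k(\tau)$ and $\chi\in\Xi$. For $\ee\in\cE_k(B_\chi)$, let $X^\chi_\ee$ be the part of $X_\ee$ on which $N'\cap L_\ee$ acts by $\chi$. This defines $X^\chi\in\cK_k(B_\chi,I',\chi)$.

By Lemma \ref{linear-lem} and Fact \ref{char-fact}(a), the basis of $\cK_k(\tau)$ corresponds to the $G$-orbits of triples $(\ee,\chi,Z)$ in which $\chi\in\Xi_\ee$ and $Z$ is an irreducible module for $L_\ee\cap B_\chi$ lying over $\chi$. By Lemma \ref{split-lem}, the condition $\chi\in\Xi_\ee$ is equivalent to $\ee\in\cE_k(B_\chi)$. Choosing $\chi$ first, we see that these orbits also index the basis of $\bigoplus_\chi\cK_k(B_\chi,I',\chi)$. So $X\mapsto(X^\chi)_\chi$ is an isomorphism matching the bases.

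We check that it commutes with $\Delta'$. The case of $\Delta''$ is symmetric, and the case of $\Delta$ is obtained by taking $e=1$. Fix $(e,f)\in\cE_2(B_\chi)$ and an $L_e$-module $Y$ lying over $\zeta$. Put
\[M=N'\cap L_e,\qquad U=U_f\cap L_e,\qquad V=V_f\cap L_e,\qquad L=L_{(e,f)},\]
and let $U_0=U\cap B_\chi$ and $V_0=V\cap B_\chi$. Since $e,f\in B_\chi$, these are the groups used to form $r_f$ in the ring $(B_\chi)_e$. Let $\pi\in\CC[M]$ and $\pi_L\in\CC[M\cap L]$ be the idempotents attached to the restrictions of $\chi$. We must show that
\begin{equation}\label{goal-eq}
\pi_L\,\epsilon_U\epsilon_VY\ \cong\ \epsilon_{U_0}\epsilon_{V_0}\,\pi Y\qquad\text{as modules for }L\cap B_\chi.
\end{equation}

As $\chi$ splits along $f$, Fact \ref{gauss-fact} in the ring $A_e$ gives $\pi=\epsilon_{M\cap U}\,\pi_L\,\epsilon_{M\cap V}$. Since $\pi_L$ commutes with $\epsilon_U$, the left side of \eqref{goal-eq} equals $\epsilon_U\pi\epsilon_VY$.

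By Lemma \ref{linear-lem}, an element $g\in L_e$ commutes with $\pi$ if $g\in B_\chi$, and satisfies $\pi g\pi=0$ otherwise. Therefore
\[\pi\epsilon_U\pi=[U:U_0]^{-1}\epsilon_{U_0}\pi\qquad\text{and}\qquad\pi\epsilon_V\pi=[V:V_0]^{-1}\epsilon_{V_0}\pi.\]
The second equation, together with $\pi\epsilon_V=\epsilon_{V_0}\pi\epsilon_V$, shows that $\pi\epsilon_VY=\epsilon_{V_0}\pi Y$. So the left side of \eqref{goal-eq} is $\epsilon_U\epsilon_{V_0}\pi Y$, which is the image of the right side under $\epsilon_U$. The first equation shows that $\epsilon_U$ is injective on $\epsilon_{U_0}\pi Y$. Since $\epsilon_U$ commutes with $L$, this proves \eqref{goal-eq}.
\end{proof}

\subsection{Heisenberg triples}

It remains to treat the triples to which Proposition \ref{abelian-prop} cannot usefully be applied. For $x,y\in A$ with $xy,yx\in I$, set
\[\omega(x,y)=\zeta(1+xy)/\zeta(1+yx)=\omega(y,x)^{-1}.\]

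\begin{lemma}\label{form-lem}
Let $I'$ be an ideal with $I\subset I'\subset J$ and $I'^2\subset I$. Then $\omega$ induces a biadditive form on $I'/I$. For $x,y\in I'$ and $a\in A$ we have
\[\omega(xa,y)=\omega(x,ay)\qquad\text{and}\qquad\omega(x,y)=\zeta\bigl((1+y)^{-1}(1+x)(1+y)(1+x)^{-1}\bigr).\]
In particular $I'$ is abelian if $\omega$ is trivial on it.
\end{lemma}

\begin{proof}
As in \eqref{symbol-eq}, we have $\omega(x,y)\omega(x',y)=\omega(x+x'+xyx',y)$ for $x,x',y\in I'$. If $x'\in I$ then $\omega(x',y)=1$ by \eqref{trace-eq}. As in the proof of Lemma \ref{ring-lem}, it follows that $\omega(x,y)$ depends only on $x$ modulo $I$, and then that it is additive in $x$. The same holds in $y$ by antisymmetry. The first displayed identity is \eqref{trace-eq} applied to $yx\in I$.

For the second, put $g=1+x$, $y'=yg^{-1}$, and $x'=(1+y')^{-1}x$. Then
\[g(1+y)g^{-1}=1+gy'=(1+y')(1+x'y')\qquad\text{and}\qquad 1+y=1+y'g=(1+y')(1+y'x').\]
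So $\zeta$ takes the value $\omega(x',y')$ on the commutator. Finally, $x'\equiv x$ and $y'\equiv y$ modulo $I$.
\end{proof}

\begin{definition}
A triple is \emph{Heisenberg} if $J^2\subset I$ and $\omega$ is nondegenerate on $W=J/I$. We allow $W=0$.
\end{definition}

\begin{lemma}\label{dichotomy-lem}
A triple whose only abelian ideal is $I$ is Heisenberg.
\end{lemma}

\begin{proof}
Suppose $J^2\not\subset I$. Let $m\geq 2$ be maximal with $J^m\not\subset I$, and put $I'=J^m+I$. Take $a\in J$, $b\in J^{m-1}$, and $y\in I'$. Then $by$ and $ya$ lie in $I$, so two uses of \eqref{trace-eq} give
\[\zeta(1+aby)=\zeta(1+bya)=\zeta(1+yab).\]
Thus $\omega(ab,y)=1$. By Lemma \ref{form-lem}, $\omega$ is trivial on $I'$ and $I'$ is abelian, a contradiction.

So $J^2\subset I$. The identity $\omega(xa,y)=\omega(x,ay)$ and antisymmetry show that the radical of $\omega$ on $J$ is an ideal. It is abelian, and hence equal to $I$.
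\end{proof}

For the rest of this subsection $\tau$ is Heisenberg. Then $K/N\cong W$, and the commutator pairing on this group is nondegenerate. So $K$ has a unique irreducible module $\eta$ lying over $\zeta$. Its character is $|W|^{1/2}\zeta$ on $N$ and zero elsewhere. For a frame $F$, let $\eta_F$ be the space of vectors in $\eta$ fixed by $K\cap U_F$.

\begin{lemma}\label{fixed-lem}
Let $F$ and $F'$ be frames.
\begin{enumerate}
\item[(a)] The space $\eta_F$ is the unique irreducible module for $K\cap L_F$ lying over $\zeta$.
\item[(b)] If each member of $F$ commutes with each member of $F'$, then $\epsilon_{K\cap U_{F'}}\,\eta_F\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W^+\oplus W^0\oplus W^-$ for the sums of the spaces $e_iWe_j$ with $i<j$, $i=j$, and $i>j$. By Lemma \ref{form-lem}, $e_iWe_j$ pairs trivially with $e_kWe_l$ unless $(k,l)=(j,i)$. Hence $\omega$ is nondegenerate on $W^0$, and $|W^+|=|W^-|$. It follows that $K\cap L_F$ has a unique irreducible module lying over $\zeta$, of dimension $|W^0|^{1/2}$. Since $\zeta$ is trivial on $N\cap U_F$, the character of $\eta$ gives
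\begin{equation}\label{dim-eq}
\dim\eta_F=|W|^{1/2}/|W^+|=|W^0|^{1/2}.
\end{equation}
This proves (a).

For (b), the trace of $\epsilon_{K\cap U_{F'}}\epsilon_{K\cap U_F}$ on $\eta$ is a positive multiple of $\sum\zeta(u'u)$. The sum is over $u'\in K\cap U_{F'}$ and $u\in K\cap U_F$ with $u'u\in N$. It suffices to show that every term is $1$.

Decompose $A$ into blocks using the common refinement of $F$ and $F'$. Both $U_F-1$ and $U_{F'}-1$ are sums of blocks. As $u-1\equiv-(u'-1)$ modulo $I$, the components of $u-1$ outside $U_{F'}-1$ lie in $I$. Deleting them gives an element $u_0\in U_F\cap U_{F'}$ congruent to $u$ modulo $I$. Then $u'u_0\in N\cap U_{F'}$ and $u_0^{-1}u\in N\cap U_F$, so $\zeta(u'u)=1$.
\end{proof}

\begin{lemma}\label{extend-lem}
The module $\eta$ extends to $G$ in such a way that $U_F$ acts trivially on $\eta_F$ for every frame $F$.
\end{lemma}

\begin{proof}
Fix a frame $E=(e_1,\dots,e_r)$ of primitive idempotents. The image of $U_E$ is a Sylow $p$-subgroup of $\bar G=G/K$. Let $H=N(K\cap L_E)U_E$. The subgroup $U_E\ker\zeta$ is normal in $H$, and
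\[H/(U_E\ker\zeta)\cong(H\cap K)/((K\cap U_E)\ker\zeta).\]
The group on the right acts on $\eta_E$, so $\eta_E$ becomes an $H$-module. Induce it to $KH=KU_E$. The result lies over $\zeta$, and by \eqref{dim-eq} it has dimension $|W^-||W^0|^{1/2}=|W|^{1/2}$. So it is an extension of $\eta$. By Fact \ref{char-fact}(c), $\eta$ extends to $G$. Choose any extension.

Let $e$ be an idempotent. The group $U_e$ preserves $\eta_e$, and its commutators with $K\cap L_e$ lie in $K\cap U_e$. By Lemma \ref{fixed-lem}(a) and Schur's lemma, $U_e$ acts on $\eta_e$ by a linear character $\psi_e$. This character factors through $U_{\bar e}$ and is invariant under $L_{\bar e}$.

Consider a simple factor $M_n(\FF_q)$ of $\bar A$ in which $\bar e$ has rank $m$. The corresponding factor of $U_{\bar e}$ is the additive group of $m\times(n-m)$ matrices. It has no nontrivial character invariant under $\GL_m(\FF_q)\times\GL_{n-m}(\FF_q)$ unless $(q,n,m)=(2,2,1)$. So only the factors $M_2(\FF_2)$ need attention.

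For such a factor, let $e_a$ and $e_b$ be the two members of $E$ with nonzero image in it, and pick $u\in 1+e_aAe_b$ with $\bar u\neq 1$. Twisting the extension by the sign character of this factor $\GL_2(\FF_2)\cong S_3$ if necessary, we may assume that $\psi_{e_a}(u)=1$. This twist does not affect the other factors.

Now suppose $\bar e$ has rank one in this factor. By Fact \ref{lift-fact} we may conjugate $e$ to a sum of members of $E$ which includes $e_a$ but not $e_b$. Then $u\in U_e\cap U_{e_a}$. The map $\epsilon_{K\cap U_{e_a}}:\eta_e\to\eta_{e_a}$ commutes with $u$, and it is nonzero by Lemma \ref{fixed-lem}(b). Hence $\psi_e(u)=1$. After treating each such factor, we have $\psi_e=1$ for all $e$.

Finally, for any frame $F$, the group $U_F$ is generated by the groups $U_e$ in which $e$ is an initial partial sum of $F$. Each of these acts trivially on $\eta_e\supset\eta_F$.
\end{proof}

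We call a $G$-module $\eta$ as in this lemma a \emph{Heisenberg module}, and we fix one. Each $\eta_F$ is then an irreducible $L_F$-module.

\begin{proposition}\label{heis-prop}
If $\tau$ is Heisenberg then $\tau\simeq(\bar A,0,1)$.
\end{proposition}

\begin{proof}
Send $S\in\cK_k(\bar A,0,1)$ to the function $\ee\mapsto\eta_\ee\otimes S_{\bar\ee}$. By Fact \ref{lift-fact}, Lemma \ref{fixed-lem}(a), and Fact \ref{char-fact}(b), this is an isomorphism onto $\cK_k(\tau)$ matching the bases.

Fix $(e,f)\in\cE_2(A)$ and an $L_{\bar e}$-module $\sigma$, and put $U=U_f\cap L_e$ and $V=V_f\cap L_e$. The vectors in $\eta_e$ fixed by $K\cap U$ form $\eta_{(e,f)}$, and those fixed by $K\cap V$ form $\eta_{(e,1-f)}$. By Lemma \ref{extend-lem}, $U$ acts trivially on the first space and $V$ acts trivially on the second. So on $\eta_e\otimes\sigma$ we have
\[\epsilon_U=\epsilon_{K\cap U}\otimes\epsilon_{\bar U}\qquad\text{and}\qquad\epsilon_V=\epsilon_{K\cap V}\otimes\epsilon_{\bar V}.\]
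It follows that $r_f(\eta_e\otimes\sigma)=\epsilon_{K\cap U}\,\eta_{(e,1-f)}\otimes r_{\bar f}\sigma$. On $\eta_e$ the operator $\epsilon_{K\cap U}$ agrees with $\epsilon_{K\cap U_{(e,f)}}$. By Lemma \ref{fixed-lem}, the first tensor factor is therefore a nonzero submodule of the irreducible module $\eta_{(e,f)}$. Thus
\[r_f(\eta_e\otimes\sigma)=\eta_{(e,f)}\otimes r_{\bar f}\sigma.\]
This shows that our isomorphisms commute with $\Delta'$, and also with $\Delta$ on taking $e=1$.

For $\Delta''$, exchanging $e$ and $f$ gives the same formula with $\eta_{(f,e)}$ as the first factor. By Lemma \ref{fixed-lem}(b), $\epsilon_{K\cap U_{(e,f)}}$ is a nonzero map $\eta_{(f,e)}\to\eta_{(e,f)}$ of irreducible $L_{(e,f)}$-modules. So the two are isomorphic.
\end{proof}

Combining the two reductions gives Theorem A.

\begin{theorem}\label{main-thm}
Every triple is compatible. Theorem A holds for every finite ring.
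\end{theorem}

\begin{proof}
We use induction on $|A/I|$. Suppose $\tau$ has an abelian ideal $I'\neq I$. The triples in Proposition \ref{abelian-prop} satisfy $|B_\chi/I'|<|A/I|$, so they are compatible, and hence so is $\tau$. Otherwise $\tau$ is Heisenberg by Lemma \ref{dichotomy-lem}. It is then compatible by Proposition \ref{heis-prop}, Theorem \ref{semisimple-thm}, and Fact \ref{restate-fact}.

Taking $I=0$ proves Theorem A for rings of prime power order. Any finite ring is a product of such rings. For a product, the idempotents, groups, and functors decompose factor by factor, so the formula for the product is the tensor product of the formulas for the factors.
\end{proof}

\section{Structure of the Hopf algebra}\label{structure-sect}

Here we deduce Theorems B, C, and D, and then turn to base change.

\subsection{Cuspidal modules and partitions}

Let $\cC$ be an essentially small additive category with finite sets of morphisms, in which idempotents split. The Krull--Schmidt theorem holds in $\cC$. Let $\cR(\cC)$ be the direct sum, over isomorphism classes of objects $M$, of the groups of virtual characters of $\Aut M$. We grade it by the number of indecomposable summands of $M$, and take the irreducible characters as a basis.

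An idempotent $e\in\End M$ is determined up to conjugacy by the isomorphism classes of its image $M'$ and kernel $M''$, and $L_e=\Aut M'\times\Aut M''$. So we may define
\[\nabla(X'\otimes X'')=i_e(X'\boxtimes X'')\qquad\text{and}\qquad\Delta Y=\sum_e r_eY,\]
where the sum is over the conjugacy classes of idempotents in $\End M$. Finitely generated projective modules over a local ring are free. Hence $\cR(R)=\cR(\cC)$ when $R$ is a finite local ring and $\cC$ is its category of free modules of finite rank.

\begin{theorem}\label{psh-thm}
The group $\cR(\cC)$ is a PSH algebra.
\end{theorem}

\begin{proof}
The unit and counit come from the zero object. By Fact \ref{functor-fact}, $\nabla$ and $\Delta$ are adjoint and $\Delta$ is coassociative, so $\nabla$ is associative. The structure constants are multiplicities, so they are nonnegative.

For the Hopf axiom, fix $M$ and let $A=\End M$. The conjugacy classes in $\cE_2(A)$ correspond to the quadruples of isomorphism classes with direct sum $M$. This identifies the groups $\cK_1$ and $\cK_2$ for $(A,0,1)$ with the parts of $\cR(\cC)^{\otimes 2}$ and $\cR(\cC)^{\otimes 4}$ belonging to $M$. (Their definition, and Fact \ref{restate-fact}, do not need $|A|$ to be a prime power.) Under this identification $\Delta'=\Delta\otimes\Delta$ and $\Delta''=s\circ(\Delta\otimes\Delta)$, where $s$ exchanges the two middle factors. The identity $\Delta\Delta^*=(\Delta'')^*\Delta'$ from Theorem \ref{main-thm} then reads
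\[\Delta\circ\nabla=(\nabla\otimes\nabla)\circ s\circ(\Delta\otimes\Delta).\]
Thus $\cR(\cC)$ is a graded connected bialgebra, and so a Hopf algebra.
\end{proof}

The primitive basis elements are the cuspidal modules. Theorem \ref{zel-thm} therefore gives the following.

\begin{corollary}\label{class-cor}
Let $R$ be a finite local ring. The irreducible modules of $\GL_n(R)$ can be labeled as $Y_\lambda$, where $\lambda$ runs over the maps from cuspidal modules to partitions with $\sum_\rho d(\rho)|\lambda(\rho)|=n$, so that
\[\nabla(Y_\lambda\otimes Y_\mu)=\sum_\nu\Bigl(\prod_\rho c^{\nu(\rho)}_{\lambda(\rho),\mu(\rho)}\Bigr)Y_\nu.\]
Here $c$ denotes a Littlewood--Richardson coefficient. In particular, this product is irreducible if and only if $\lambda$ and $\mu$ have disjoint supports.
\end{corollary}

\begin{remark}
Let $N=1+M_n(\mathfrak a)$ for a proper ideal $\mathfrak a\subset R$. By Fact \ref{gauss-fact},
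\[\epsilon_{N\cap L_e}\epsilon_{U_e}\epsilon_{V_e}=\epsilon_{U_e}\epsilon_N\epsilon_{V_e}.\]
So $r_e$ commutes with taking invariants under $N$ and $N\cap L_e$, and by adjointness $i_e$ commutes with inflation. Inflation is thus an embedding of PSH algebras $\cR(R/\mathfrak a)\to\cR(R)$. Taking the union over $\ell$ of the algebras $\cR(\fo/\fp^\ell)$ extends Theorem \ref{psh-thm} and Corollary \ref{class-cor} to the smooth representations of the compact groups $\GL_n(\fo)$.
\end{remark}

\begin{example}
When $\bar A$ is commutative we return to the setting of \cite{Mar}. For a finite set $S$, let $A[S]$ be the ring of $S\times S$ matrices over $R$ whose off-diagonal entries lie in the maximal ideal. Conjugacy classes of idempotents in $A[S]$ correspond to subsets of $S$, and classes of commuting pairs correspond to pairs of subsets. The sum in Theorem A therefore has one term, and the formula is the Hopf compatibility axiom for species.

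In particular $r_ei_e=\id$, so $i_e$ preserves irreducibility. The irreducible modules of the groups $A[S]^\times$ thus form a basis in which the associated Hopf monoid is strongly self-dual. By \cite[Theorem C]{Mar}, they correspond to the set partitions of $S$ whose blocks are labeled by cuspidal modules. This parallels the theorem on Iwahori subgroups in \cite{CMO1}.
\end{example}

\begin{theorem}\label{cusp-thm}
Let $A\neq 0$ have prime power order, and let $Y$ be an irreducible $A^\times$-module. There are a Heisenberg triple $(B,I,\zeta)$ with $B$ a subring of $A$, a Heisenberg module $\eta$ for it, and an irreducible module $\sigma$ for $(B/J(B))^\times$, such that
\[Y\cong\Ind_{B^\times}^{A^\times}(\eta\otimes\sigma).\]
These can be chosen so that $Y$ is cuspidal if and only if $B/J(B)$ is simple and $\sigma$ is cuspidal.
\end{theorem}

\begin{proof}
Start from $(A,0,1)$ and apply Proposition \ref{abelian-prop} repeatedly, each time passing to the summand which contains $Y$. Each step replaces $Y$ by a module $Y^\chi$ from which it is induced. By Lemma \ref{dichotomy-lem} we reach a Heisenberg triple, and Proposition \ref{heis-prop} writes the resulting module as $\eta\otimes\sigma$.

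The isomorphisms in both propositions commute with $\Delta$. They also match the basis elements of $\cK_1$ supported at the idempotents $0$ and $1$ on the two sides. So $Y$ is cuspidal if and only if $\sigma$ is. Finally, if $B/J(B)$ is not simple then it has a central idempotent $e\neq 0,1$, and $r_e\sigma=\sigma\neq 0$.
\end{proof}

\subsection{Base change}\label{base-sect}

By Theorem \ref{zel-thm}, the ranks of the graded pieces of a PSH algebra, when finite, determine recursively the number of primitive basis elements of each degree. They therefore determine the algebra. So Theorem B reduces Theorem E to a count. That count is a consequence of Hill's Jordan decomposition \cite{Hill}, but we include a proof by the methods above. A superscript $z$ denotes the points fixed under conjugation by $z$.

\begin{lemma}\label{count-lem}
Let $(A,I,\zeta)$ be a triple and let $z\in G$ have order prime to $p$. Suppose $J_0$ is an ideal with $I\subset J_0\subset J$ which contains $za-az$ for all $a\in A$. Suppose also that $z$ fixes every irreducible character of $1+J_0$ lying over $\zeta$. Then $G$ and $G^z$ have the same number of irreducible modules lying over $\zeta$.
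\end{lemma}

\begin{proof}
We may assume $J_0=J$. To see this, climb from $1+J_0$ to $K$ through normal subgroups in steps of index $p$. The element $z$ acts trivially on each quotient. Above an invariant character there is either one irreducible character, or there are $p$ extensions. In the second case $z$ permutes the extensions by a translation of order dividing $p$, and so fixes them.

Averaging over $\langle z\rangle$ shows that $A^z$ maps onto $\bar A$. Hence $J(A^z)=J^z$ and $G=G^zK$. We now use induction on $|A/I|$.

Suppose the triple is Heisenberg. Averaging splits off $W^z=J^z/I^z$ as an orthogonal summand of $W$, so $(A^z,I^z,\zeta)$ is Heisenberg too. By Proposition \ref{heis-prop}, both numbers equal the number of irreducible modules of $\bar G$.

Otherwise choose an abelian ideal $I'\neq I$, with $N'$ and $\Xi$ as before. Coprime action on the abelian group $N'/\ker\zeta$ shows that restriction is a bijection from $\Xi^z$ to the set of irreducible characters of $N'^z$ lying over $\zeta$. Each $K$-orbit in $\Xi$ is the set of constituents of an irreducible character of $K$, and so is stable under $z$. By Fact \ref{char-fact}(d) and the equality $G=G^zK$, the $G$-orbits in $\Xi$ correspond bijectively to the $G^z$-orbits in $\Xi^z$.

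For $\chi\in\Xi^z$, the triple $(B_\chi,I',\chi)$ satisfies our hypotheses with the ideal $J\cap B_\chi$, by Fact \ref{char-fact}(a) applied to $K$. The stabilizer of $\chi$ in $G^z$ is $(B_\chi^\times)^z$. Applying the induction hypothesis and summing over orbits proves the lemma.
\end{proof}

Now let $R=\fo/\fp^\ell$ with $\ell\geq 2$. Write $\varpi$ for a uniformizer, $k$ for the residue field, and $p$ for its characteristic. Fix an additive character $\psi$ of $R$ which is nontrivial on $\varpi^{\ell-1}R$. The pairing $\psi(\tr xy)$ on $A=M_n(R)$ is then perfect.

Let $I=\varpi^{\ell-1}A$. The characters of $N=1+I$ are the maps $\chi_\beta(1+x)=\psi(\tr bx)$, where $\beta\in M_n(k)$ and $b\in A$ is any lift of $\beta$. The ring $B_{\chi_\beta}$ is the preimage of the centralizer of $\beta$. The \emph{type} of an irreducible $\GL_n(R)$-module is the characteristic polynomial of any $\beta$ for which $\chi_\beta$ occurs in it.

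For a monic irreducible $\phi\in k[t]$, let $\cR_\phi(R)$ be the span of the irreducible modules whose type is a power of $\phi$. By Proposition \ref{abelian-prop}, if $X'\boxtimes X''$ occurs in $r_eY$, then the type of $Y$ is the product of the types of $X'$ and $X''$. So $\cR_\phi(R)$ is closed under $\nabla$ and $\Delta$, and it is a PSH algebra by Theorem \ref{psh-thm}.

\begin{theorem}\label{base-thm}
Let $R'$ be the unramified extension of $R$ of degree $d=\deg\phi$. There is an isomorphism of PSH algebras $\cR_t(R')\cong\cR_\phi(R)$ which multiplies degrees by $d$.
\end{theorem}

\begin{proof}
It suffices to show that $\GL_{dm}(R)$ has as many irreducible modules of type $\phi^m$ as $\GL_m(R')$ has of type $t^m$. For $R'$ we use the additive character $\psi\circ\mathrm{Tr}_{R'/R}$. Let $k'$ be the residue field of $R'$, and let $\alpha\in k'$ be a root of $\phi$. Twisting by a suitable character of the determinant, we may replace $t^m$ by $(t-\alpha)^m$.

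Put $n=dm$ and embed $M_m(R')$ in $A=M_n(R)$. Let $z\in R'$ be the Teichm\"uller lift of a generator of $k'^\times$, so that $A^z=M_m(R')$. The classes in $M_n(k)$ with characteristic polynomial $\phi^m$ correspond bijectively to the classes of matrices $\beta=\alpha+\nu\in M_m(k')$ with $\nu$ nilpotent. For such $\beta$ we have $k'\subset k[\beta]$, so $\bar z$ is central in the centralizer of $\beta$.

By Fact \ref{char-fact}(a), it is now enough to apply Lemma \ref{count-lem} to the triple $(B_{\chi_\beta},I,\chi_\beta)$ with $J_0=\varpi A$. We must check that $z$ fixes each irreducible character $\theta$ of $K=1+\varpi A$ lying over $\chi_\beta$.

Suppose $\theta(g)\neq 0$, where $g=1+x$. If $y\in\varpi A$ and $[x,y]\in I$, then the commutator of $g$ and $1+y$ is $1+[x,y]$. Since $\theta(g)\neq 0$, the character $\chi_\beta$ is trivial on this commutator. That is, $\psi(\tr[b,x]y)=1$.

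These elements $y$ form the intersection of $\varpi A$ with the kernel of $y\mapsto\varpi[x,y]$. The annihilator of that intersection is $I+\varpi[x,A]$, so $[b,x]$ lies in this sum. Changing the lift $b$, we may therefore assume that $b$ commutes with $g$ modulo $I$.

The ring $R[b]$ contains a lift $z'$ of $\bar z$ of order prime to $p$. By the Schur--Zassenhaus theorem, $z'$ is conjugate to $z$ under $K$. So after conjugating $g$ within $K$, we may assume that $z$ commutes with $g$ modulo $I$. By Fact \ref{char-fact}(d), $g=g_0h$ with $g_0\in K^z$ and $h\in N$. As $z$ fixes $\chi_\beta$,
\[\theta(zgz^{-1})=\theta(g_0)\chi_\beta(zhz^{-1})=\theta(g_0)\chi_\beta(h)=\theta(g).\]
Thus $\theta$ agrees with its conjugate by $z$ wherever $\theta$ is nonzero. The inner product of these two irreducible characters is then $1$, so they are equal.
\end{proof}

\end{document}
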